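\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Oe}{\mathcal{O}_{\ep}}
\newcommand{\Ee}{\mathcal{E}_{\ep}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\title{Weighted words at degree two: the energy transfer as a sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konan extended Siladi\'c's partition identity to an arbitrary set of colors and an arbitrary energy with values in $\{0,1\}$. His proof analyzes two algorithms in which parts repeatedly cross one another. We give a short proof of the whole theorem, including its versions with bounded parts. Once the color sequence is fixed, a partition on either side of the identity is an arrangement of a multiset of integers, and one elementary lemma shows that each multiset has exactly one arrangement of each kind. This yields a direct description of Konan's bijection, with no crossings.
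\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

\subsubsection{From Schur to Siladi\'c}
An integer partition is a finite multiset of positive integers. If we group its equal parts in pairs, at most one copy of each part is left over. This observation is the basic step of Glaisher's bijection \cite{G83} for Euler's distinct-odd theorem, and it amounts to the identity
\begin{equation}\label{eq:euler}
\frac{1}{1-t}=\frac{1+t}{1-t^2}.
\end{equation}
Identities with difference conditions usually lie deeper. For Schur's theorem \cite{Sc26}, Bressoud \cite{BR80} found a bijection which merges close parts, subtracts a staircase, reorders the result and restores the staircase. Alladi and Gordon \cite{AG93} later refined Schur's theorem by coloring the parts, and so began the method of weighted words.

Siladi\'c \cite{Si17} obtained from the representation theory of $A_2^{(2)}$ an identity between partitions into distinct odd parts and partitions with difference conditions modulo $16$. Dousse \cite{D17} proved a two-color refinement of it by means of $q$-difference equations. Konan \cite{K19} extended this refinement to any number of colors, with a bijection modeled on Bressoud's.

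\subsubsection{Energy transfers}
In \cite{K1}, Konan placed these results in a single theorem, in which the difference conditions come from an arbitrary function $\ep$ from pairs of colors to $\{0,1\}$. The theorem also contains an overpartition version of Siladi\'c's identity, and it is used in \cite{K2} in connection with perfect crystals.

The only proof that we know of is the one in \cite{K1}. It constructs two algorithms from a crossing operator $\Lambda$, called an energy transfer. For each algorithm, it computes the final relative position of every primary and every secondary part, and deduces that the algorithm stops, whatever the order of the crossings. It then verifies that the outputs satisfy the required conditions, and uses the two position formulas to show that the algorithms undo each other.

\subsection{Statement of Results}
As in \cite{K1}, colors are called \emph{states}, parts are called \emph{particles}, and the size of a part is its \emph{potential}. The set $\Oe$ consists of partitions into primary particles. The set $\Ee$ consists of partitions into primary and secondary particles, subject to stronger difference conditions. We reprove the following result, whose precise form is Theorem~\ref{theo:main}.

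\begin{theo}[Konan]
There is a bijection from $\Oe$ to $\Ee$ which preserves the sum of the potentials and the sequence of primary states.
\end{theo}

Our proof reduces this theorem to the pairing behind \eqref{eq:euler}. We fix the sequence of states and subtract the minimal differences that it imposes. A partition then yields a multiset of integers, its \emph{values}. A partition in $\Oe$ lists its values in non-increasing order. A partition in $\Ee$ groups equal values in pairs, and then always lists the highest remaining item first, for a height which depends on the current position. The only point which is not a direct verification is Lemma~\ref{lem:key}.

Subtracting a staircase and reordering is an old idea \cite{BR80,AG93}, and several ingredients below have counterparts in \cite{K1}, whose arXiv numbering we follow. Our integers $d_k$ encode Konan's function $\Delta$. His Lemma~4.5 says, in our language, that crossings preserve values, and the first half of his Proposition~3.3 says that a primary and a secondary item can be adjacent in exactly one order. His monotonicity statements, Lemmas~4.6 and~4.7, are the closest relatives of Lemma~\ref{lem:key}. Our contribution is to show that the values alone determine a partition in $\Ee$, through a greedy rule, so that neither algorithm has to be defined or analyzed. The proof uses no result from the literature.

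Section~\ref{sect:setup} contains the definitions and the exact statement. The maps are described in Section~\ref{sect:maps}, and the theorem is proved in Section~\ref{sect:proof}. Section~\ref{sect:remarks} compares the maps with Konan's and records two by-products.

\section{The setup}\label{sect:setup}

Let $\C$ be any set and let $\ep:\C^2\to\{0,1\}$ be any function. No transitivity is assumed. The following definitions are those of \cite[Section~2]{K1}.

\begin{deff}
A \emph{primary particle} is a pair $(l,c)\in\Z\times\C$, with potential $l$ and state $c$. A \emph{secondary particle} is a triple $(l,c,c')\in\Z\times\C^2$, with potential $2l+\ep(c,c')$ and state $cc'$. Its upper and lower \emph{halves} are the primary particles $(l+\ep(c,c'),c)$ and $(l,c')$. In examples, a particle is written as its potential, with its state as a subscript.
\end{deff}

\begin{deff}
The set $\Oe$ consists of the finite sequences of primary particles in which each term is related to the next one by
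\begin{equation}\label{eq:o}
(l,c)\succ_\ep(l',c')\iff l-l'\geq\ep(c,c').
\end{equation}
The set $\Ee$ consists of the finite sequences of primary and secondary particles in which each term is related to the next one by
\begin{align}
(l,c)\gg_\ep(l',c')&\iff l-l'>\ep(c,c'),\label{eq:pp}\\
(l,c)\gg_\ep(l',c',c'')&\iff l-(2l'+\ep(c',c''))\geq\ep(c,c')+\ep(c',c''),\label{eq:ps}\\
(l,c,c')\gg_\ep(l',c'')&\iff (2l+\ep(c,c'))-l'>\ep(c,c')+\ep(c',c''),\label{eq:sp}\\
(l,c,c')\gg_\ep(l',c'',c''')&\iff l-l'\geq\ep(c',c'')+\ep(c'',c''').\label{eq:ss}
\end{align}
\end{deff}

For a sequence $\pi$ of particles, the \emph{energy} $|\pi|$ is the sum of the potentials, and the \emph{state} $C(\pi)$ is the non-commutative product of the states. For $\rho\in\{0,1\}$, we denote by $\Oe^{\rho_+}$ and $\Ee^{\rho_+}$ the subsets of $\Oe$ and $\Ee$ in which all primary particles and all halves have potential at least $\rho$. Replacing ``at least'' by ``at most'' defines $\Oe^{\rho_-}$ and $\Ee^{\rho_-}$.

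\begin{theo}[{\cite[Theorem~2.12]{K1}}]\label{theo:main}
Let $n\in\Z$ and let $C$ be a finite non-commutative product of elements of $\C$. There is a bijection
\[
\{\la\in\Oe:(C(\la),|\la|)=(C,n)\}\longrightarrow\{\nu\in\Ee:(C(\nu),|\nu|)=(C,n)\}.
\]
Moreover, for $\rho\in\{0,1\}$ and for either sign,
\begin{equation}\label{eq:bounded}
|\{\la\in\Oe^{\rho_\pm}:(C(\la),|\la|)=(C,n)\}|=|\{\nu\in\Ee^{\rho_\pm}:(C(\nu),|\nu|)=(C,n)\}|.
\end{equation}
\end{theo}

The empty product is a trivial case. From now on we fix $C=c_1\cdots c_s$ with $s\geq1$, and we write $\Oe(C)$ and $\Ee(C)$ for the sets of partitions with state $C$.

\section{Bijective maps for Theorem~\ref{theo:main}}\label{sect:maps}

\subsection{Values and words}
Choose any integers $d_1,d_2,\ldots$ such that
\begin{equation}\label{eq:d}
d_k-d_{k+1}=\ep(c_k,c_{k+1})\quad\text{for }k<s,\qquad d_k-d_{k+1}\in\{0,1\}\quad\text{for }k\geq s.
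\end{equation}
Let $\pi$ be a sequence of particles with state $C$. Splitting each secondary particle into its upper and lower halves gives a sequence $(l_1,c_1),\ldots,(l_s,c_s)$. The \emph{values} of $\pi$ are the integers $l_k-d_k$, and $V(\pi)$ denotes their multiset. Note that $V(\pi)$ determines $|\pi|=\sum_k l_k$. By \eqref{eq:o},
\begin{equation}\label{eq:sorted}
\text{a sequence of primary particles lies in $\Oe$ if and only if its values are non-increasing.}
\end{equation}

The two halves of a secondary particle have the same value. We therefore introduce, for all $x,y\in\Z$, a \emph{primary letter} $x$ of degree $1$ and a \emph{secondary letter} $[y]$ of degree $2$. In a word, the \emph{position} of a letter is one more than the total degree of the letters before it. Words of total degree $s$ correspond bijectively to sequences of particles with state $C$: at position $k$,
\begin{equation}\label{eq:dict}
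x\ \text{ stands for }\ (x+d_k,c_k),\qquad [y]\ \text{ stands for }\ (y+d_{k+1},c_k,c_{k+1}).
\end{equation}
The letter $x$ contributes the value $x$ once, and $[y]$ contributes the value $y$ twice.

\begin{deff}
The \emph{heights} of the letters at position $k$ are
\[
h_k(x)=x,\qquad h_k([y])=2y+d_{k+1}-\tfrac12,
\]
so that distinct letters have distinct heights. We write $u\rhd_k v$ if $h_k(u)>h_k(v)$, or if $u$ and $v$ are the same secondary letter. This relation is transitive, and explicitly
\begin{equation}\label{eq:rel}
\begin{aligned}
x\rhd_k x'&\iff x>x',&\qquad x\rhd_k[y]&\iff x\geq2y+d_{k+1},\\
[y]\rhd_k[y']&\iff y\geq y',&\qquad [y]\rhd_k x&\iff 2y+d_{k+1}>x.
\end{aligned}
\end{equation}
A word of any degree is \emph{admissible} if $u\rhd_k v$ whenever a letter $u$ at position $k$ is immediately followed by a letter $v$.
\end{deff}

\begin{prop}\label{prop:dict}
A sequence of particles with state $C$ lies in $\Ee$ if and only if its word is admissible.
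\end{prop}

\begin{proof}
Consider two consecutive particles, the first at position $k$. By \eqref{eq:d} and \eqref{eq:dict}, the conditions \eqref{eq:pp}--\eqref{eq:ss} read respectively
\begin{align*}
(x+d_k)-(x'+d_{k+1})&>d_k-d_{k+1},\\
(x+d_k)-(2y+d_{k+1}+d_{k+2})&\geq d_k-d_{k+2},\\
(2y+d_k+d_{k+1})-(x+d_{k+2})&>d_k-d_{k+2},\\
(y+d_{k+1})-(y'+d_{k+3})&\geq d_{k+1}-d_{k+3}.
\end{align*}
After cancellation, these are the four conditions in \eqref{eq:rel}.
\end{proof}

\subsection{From $\Oe$ to $\Ee$}
Given $\la\in\Oe(C)$, we build the word of $\Phi(\la)$ from the multiset $V(\la)$.
\begin{description}
\item[Step 1] For each integer $x$ of multiplicity $m$, take $\lfloor m/2\rfloor$ copies of the letter $[x]$, together with one letter $x$ if $m$ is odd.
\item[Step 2] Write these letters from left to right. When the next position is $k$, write the unused letter with the greatest height $h_k$.
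\end{description}

\begin{ex}\label{ex:run}
We use the running example of \cite{K1}. The states are $\overline b<\overline a<a<b$, and $\ep(c,c')=1$ exactly when $c<c'$ or $c=c'\in\{\overline a,\overline b\}$. The partition $\la$ is given by the rows $c_k$ and $l_k$ below.
\[
\begin{array}{|c|cccccccccccc|}
\hline
k&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
c_k&\overline b&b&a&a&\overline a&a&b&\overline a&a&\overline b&b&b\\
l_k&11&5&5&5&4&2&1&1&0&0&-1&-2\\
d_k&5&4&4&4&4&3&2&2&1&1&0&0\\
\hline
l_k-d_k&6&1&1&1&0&-1&-1&-1&-1&-1&-1&-2\\
\hline
\end{array}
\]
Step 1 gives the letters $6,1,0,-2$ and $[1],[-1],[-1],[-1]$. In Step 2, it suffices to compare the largest unused $x$ with the largest unused $[y]$. The last row is $\Phi(\la)$.
\[
\begin{array}{|c|cccccccc|}
\hline
k&1&2&4&6&7&8&10&11\\
\hline
x&6&1&1&1&0&-2&-2&\text{none}\\
2y+d_{k+1}&6&6&2&0&0&-1&-2&-2\\
\hline
\text{letter}&6&[1]&[-1]&1&0&[-1]&-2&[-1]\\
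\text{particle}&11_{\overline b}&10_{ba}&6_{a\overline a}&4_a&2_b&1_{\overline aa}&-1_{\overline b}&-2_{bb}\\
\hline
\end{array}
\]
\end{ex}

\subsection{From $\Ee$ to $\Oe$}
Given $\nu\in\Ee(C)$, we sort $V(\nu)$ as $x_1\geq\cdots\geq x_s$ and set
\[
\Psi(\nu)=\big((x_1+d_1,c_1),\ldots,(x_s+d_s,c_s)\big).
\]
The partition obtained in Example~\ref{ex:run} has the values $6,1,1,-1,-1,1,0,-1,-1,-2,-1,-1$. Sorting them and adding the $d_k$ gives back $\la$.

\section{Proof of Theorem~\ref{theo:main}}\label{sect:proof}

\subsection{The key lemma}
Although the heights change with the position, admissibility controls all pairs of letters, and not only the adjacent ones.

\begin{lem}\label{lem:key}
In an admissible word, if $u$ is at position $k$ and $w$ is any later letter, then $u\rhd_k w$.
\end{lem}

\begin{proof}
We use induction on the number of letters between $u$ and $w$. If there are none, the claim is the definition. Otherwise, let $v$ be the letter following $u$, at position $k'=k+\deg u$. Then $u\rhd_k v$, and $v\rhd_{k'}w$ by induction. By \eqref{eq:d},
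\[
d_{k+1}-\deg u\ \leq\ d_{k'+1}\ \leq\ d_{k+1}.
\]
Unless $v$ is primary and $w$ is secondary, the right-hand inequality and \eqref{eq:rel} give $v\rhd_k w$, and we conclude by transitivity. So let $v=x$ and $w=[y]$. The left-hand inequality gives $x\geq2y+d_{k+1}-\deg u$.
\begin{itemize}
\item If $u=x'$, then $x'\geq x+1\geq2y+d_{k+1}$.
\item If $u=[y']$, then $2y'+d_{k+1}>x\geq2y+d_{k+1}-2$, so that $y'\geq y$.
\end{itemize}
In both cases $u\rhd_k w$.
\end{proof}

\subsection{The maps are well defined and mutually inverse}
Both maps preserve the state and the multiset of values, hence also the energy. By \eqref{eq:sorted}, $\Psi(\nu)$ lies in $\Oe(C)$.

In Step 2 of $\Phi$, let $u$ be written at position $k$ and let $v$ be written next. Since $v$ was available when $u$ was chosen, either $h_k(u)>h_k(v)$ or $u=v$. In the latter case $u$ is secondary, because Step 1 repeats no primary letter. Thus $u\rhd_k v$, and $\Phi(\la)\in\Ee(C)$ by Proposition~\ref{prop:dict}.

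The partitions $\la$ and $\Psi(\Phi(\la))$ list the same values in non-increasing order, so they are equal. Conversely, let $\nu\in\Ee(C)$. By Lemma~\ref{lem:key}, no primary letter is repeated in its word, so its letters are those that Step 1 produces from $V(\nu)$. By Lemma~\ref{lem:key} again, its letter at position $k$ is at least as high, for $h_k$, as every later letter, so its letters come in the order prescribed by Step 2. Hence $\Phi(\Psi(\nu))=\nu$. This proves the first assertion of Theorem~\ref{theo:main}.

We have shown that $\Phi(\la)$ is the unique $\nu\in\Ee(C)$ with $V(\nu)=V(\la)$. A different choice in \eqref{eq:d} shifts all values by the same constant, so $\Phi$ does not depend on this choice.

\subsection{The bounded partitions}
Since $\Phi$ preserves $V$, the next proposition shows that it restricts to the sets in \eqref{eq:bounded} and is a bijection between them. This completes the proof of Theorem~\ref{theo:main}.

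\begin{prop}\label{prop:bounds}
Let $\rho\in\{0,1\}$, let $\pi$ belong to $\Oe(C)$ or $\Ee(C)$, and let $l_1,\ldots,l_s$ be its potentials after splitting.
\begin{enumerate}
\item If $d_s=0$, then all the $l_k$ are at least $\rho$ if and only if all the values are at least $\rho$.
\item If $d_1=0$, then all the $l_k$ are at most $\rho$ if and only if all the values are at most $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The ``if'' parts hold because $d_1,\ldots,d_s$ are non-negative in (1) and non-positive in (2). For the converses, we use only that the last value $l_s$ is at least $\rho$ in (1), and that the first value $l_1$ is at most $\rho$ in (2). By \eqref{eq:sorted} this settles the case $\pi\in\Oe(C)$, so let $\pi\in\Ee(C)$.

(1) Take $d_k=-\rho$ for $k>s$, as \eqref{eq:d} allows. The last letter of $\pi$ is either $x\geq\rho$ at position $s$, or $[y]$ with $y\geq\rho$ at position $s-1$. We have respectively
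\[
x>\rho-1\ \text{ and }\ x\geq2\rho+d_{s+1},\qquad\text{or}\qquad 2y+d_s>\rho-1\ \text{ and }\ y\geq\rho.
\]
So the word stays admissible if we append the primary letter $\rho-1$, and also if we append $[\rho]$ instead. By Lemma~\ref{lem:key}, the first extension shows that every primary letter of $\pi$ exceeds $\rho-1$, and the second that every secondary letter of $\pi$ has value at least $\rho$.

(2) Let $u$ be the first letter and $w$ a later one, so that $u\rhd_1w$ by Lemma~\ref{lem:key}. If they have the same degree, the value of $w$ is at most that of $u$. Otherwise we use $-1\leq d_2\leq0$. If $u=x$ and $w=[y]$, then $2y\leq x-d_2\leq\rho+1$, so $y\leq\rho$. If $u=[y]$ and $w=x$, then $x\leq2y+d_2-1\leq2\rho-1\leq\rho$.
\end{proof}

\section{Closing remarks}\label{sect:remarks}

First, $\Phi$ is the same bijection as Konan's. His operator $\Lambda$ is the involution which exchanges
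\[
\big((l,c),(l',c',c'')\big)\quad\text{and}\quad\big((l'+\ep(c',c''),c,c'),(l-\ep(c,c')-\ep(c',c''),c'')\big).
\]
Under \eqref{eq:dict}, this is just the transposition $x\,[y]\leftrightarrow[y]\,x$. His algorithm merges adjacent particles of equal value and then applies $\Lambda$ repeatedly, so it preserves $V$. Any such procedure which ends in $\Ee$ must end at $\Phi(\la)$. This explains why the result depends neither on the order of the crossings nor on the side from which the merging starts.

Second, \cite[Corollary~5.1]{K1} gives a bijection for a companion relation, in which \eqref{eq:ps} is strict and \eqref{eq:sp} is not. To obtain it, replace $-\frac12$ by $+\frac12$ in the height of $[y]$. In the proof of Lemma~\ref{lem:key}, the two final chains become $x'\geq x+1>2y+d_{k+1}$ and $2y'+d_{k+1}\geq x>2y+d_{k+1}-2$, and the construction of the bijection is otherwise unchanged.

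Finally, the proof keeps track of the number of particles of each degree. Let $d_s=0$ and $p+2m=s$. The partitions in $\Ee^{\rho_+}$ with state $C$, with $p$ primary and $m$ secondary particles, correspond to the choices of a set of $p$ integers and a multiset of $m$ integers, all at least $\rho$, the latter being counted twice. With $(a;q)_r=\prod_{i=0}^{r-1}(1-aq^i)$, their generating function by energy is therefore
\[
\frac{q^{d_1+\cdots+d_s+\rho s+\binom p2}}{(q;q)_p\,(q^2;q^2)_m}.
\]

\end{document}
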